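\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{lem}{Lemma}
\newtheorem{Th}{Theorem}
\newtheorem{rem}{Remark}
\newtheorem{prop}{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{A Short Proof of Equilibration in the Kac Model\\ in the GTW Metric $d_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Tossounian's theorem that the $n$ particle Kac evolution takes a symmetric, centered probability measure with finite second moment to its angular average, exponentially fast in the Gabetta-Toscani-Wennberg (GTW) metric $d_2$. We split the Fourier transform into even and odd parts and apply one application of the chain rule to the even part. Neither the spectral gap nor an interpolation inequality is needed. The rate improves from $\frac{2}{n-1}\cdot\frac{n+2}{n+3}$ to $\frac{2}{n-1}$, and the constant from $6.64(2\pi)^2$ to $\frac32(2\pi)^2$. A short additional computation shows that equilibration takes time $O(\ln n)$, where the earlier bound gave $O(n)$.
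\end{abstract}

\section{Introduction}

Kac \cite{Kac} devised his model of a spatially homogeneous gas so that the Boltzmann equation and the trend to equilibrium could be studied through a linear equation. There are $n\geq2$ particles with real velocities $v=(v_1,\dots,v_n)$. Whenever a Poisson clock of rate $n$ rings, a uniformly chosen pair $(v_k,v_l)$ is rotated by a uniform angle. The pair thus lands at a uniform point of the circle of radius $\rho=\sqrt{v_k^2+v_l^2}$, and the collision is described by
\begin{equation}\label{eq:Qkl}
Q_{k,l}f(v)=\frac1{2\pi}\int_0^{2\pi}f(v_1,\dots,\rho\cos\theta,\dots,\rho\sin\theta,\dots,v_n)\,d\theta,
\end{equation}
with the new entries in positions $k$ and $l$. Put $Q=\binom n2^{-1}\sum_{k<l}Q_{k,l}$ and $L=n(I-Q)$. The Kac evolution is
\begin{equation}\label{eq:series}
e^{-tL}=e^{-nt}\sum_{p\geq0}\frac{(nt)^p}{p!}\,Q^p .
\end{equation}
It acts on continuous functions, and on measures by duality.

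\medskip
We use the following notation.
\begin{itemize}
\item $Rf(v)$ is the mean of $f$ over the sphere of radius $|v|$ centered at the origin. For a measure $\mu$, the angular average $R_\mu$ is defined by $\int f\,dR_\mu=\int Rf\,d\mu$.
\item $\hat\mu(\xi)=\int e^{-2\pi i\,v\cdot\xi}\,\mu(dv)$ is the Fourier transform of $\mu$.
\item $\|f\|=\sup_{\xi\neq0}|f(\xi)|/|\xi|^2$. The GTW metric \cite{GTW} is $d_2(\mu,\nu)=\|\hat\mu-\hat\nu\|$.
\end{itemize}

Our subject is the speed at which $e^{-tL}\mu$ approaches $R_\mu$. In $L^2$ of a sphere, Janvresse \cite{Janvresse} showed that the gap of $L$ stays away from zero as $n$ grows. Carlen, Carvalho and Loss \cite{CCL} and Maslen \cite{Maslen} found its value,
\[
\lambda_1=\frac{n+2}{2(n-1)} .
\]
For the relative entropy, Villani \cite{Villani} obtained the rate $\frac2{n-1}$. In total variation, Pillai and Smith \cite{PS} proved mixing in time of order $\ln n$, and Jain and Mizgerd \cite{JM} recently proved cutoff from a coordinate vector.

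\medskip
The metric $d_2$ has been used mainly to compare reservoirs with thermostats, see \cite{BLTV,BP}. For the isolated system, the main theorem of Tossounian \cite[Theorem 1]{T} gives decay of $d_2(e^{-tL}\mu,R_\mu)$ at the rate $\frac{4\lambda_1}{n+3}$. His proof, the only one we know of, applies the gap of \cite{CCL} on each sphere of Fourier space. To get from $L^2$ back to a supremum, it bounds a Hessian, expands around a maximum point, estimates the area of a spherical cap, and maximizes the resulting constant numerically over $n$.

\medskip
We replace all of these steps by two observations. A function that is odd in $\xi_j$ is destroyed by any collision of particle $j$, and such collisions occur at rate $2$. For a function of the squares $y_j=\xi_j^2$, no collision widens the range of the partial derivatives in $y$, and the collision of $k$ with $l$ makes the $k^{th}$ and $l^{th}$ derivatives equal. That collision occurs at rate $\frac2{n-1}$.

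\medskip
Both observations have precedents. Hauray \cite{Hauray} proved Wasserstein estimates for the Kac model by exploiting the linear evolution of the energies $v_j^2$ and treating the signs separately, with a sign argument that he attributes to Gaudilli\`ere. Lemma \ref{lm:even} below is a dual form of the $\ell^1$ contraction behind the coupling of Aldous and Fill \cite[Section 13.1.4]{AF} for a random walk on the simplex. The averaging rule that the gradient obeys in its proof also appears, as a Markov chain, in \cite{CQS,JM}. What we add is that the even part of $\hat\mu$ is Lipschitz in the squared \emph{Fourier} variables, with a constant given by the energy per particle. This is what allows these ideas to control $d_2$. All the estimates we use are proved below.

\medskip
Section \ref{sec:results} contains the statements. The proof of Tossounian's theorem occupies Sections \ref{sec:prop} and \ref{sec:main}. Section \ref{sec:log}, which that proof does not need, gives the bound $O(\ln n)$ on the equilibration time. We close with some remarks in Section \ref{sec:conc}.

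\section{Results}\label{sec:results}

Throughout, $n\geq2$ and $\mu$ is a Borel probability measure on $\RR^n$ that is invariant under permutations of the coordinates, with $\int|v|^2\mu(dv)<\infty$ and $\int v\,\mu(dv)=0$. We set
\[
M=(2\pi)^2\int v_1^2\,\mu(dv),\qquad C=(2\pi)^2\int v_1v_2\,\mu(dv),\qquad
B(t)=2M+(n-1)\,|C|\,e^{-\frac{4n-6}{n-1}t}.
\]
We begin with one bound for short times and one for long times.

\begin{prop}\label{prop:two}
For all $t\geq0$,
\begin{align}
d_2(e^{-tL}\mu,R_\mu)&\leq \tfrac12B(t),\label{eq:short}\\
d_2(e^{-tL}\mu,R_\mu)&\leq M\Big(e^{-\frac{2}{n-1}t}+\frac{n^2}2\,e^{-2t}\Big).\label{eq:long}
\end{align}
\end{prop}

Inequality \eqref{eq:short} is the symmetric case of the first bound in \cite[Proposition 1]{T}, and we reprove it in a few lines. Together the two bounds give the main theorem.

\begin{Th}\label{Th:main}
For all $t\geq0$,
\begin{equation}\label{eq:main}
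d_2(e^{-tL}\mu,R_\mu)\leq\min\Big\{\tfrac32\,e^{-\frac2{n-1}t}B(t),\ d_2(\mu,R_\mu)\Big\}.
\end{equation}
\end{Th}

Theorem 1 of \cite{T} has the same hypotheses, and its conclusion is \eqref{eq:main} with $6.64\,e^{-\frac{4\lambda_1}{n+3}t}$ in place of $\frac32e^{-\frac2{n-1}t}$. Since
\[
\frac{4\lambda_1}{n+3}=\frac2{n-1}\cdot\frac{n+2}{n+3}<\frac2{n-1},
\]
it follows from Theorem \ref{Th:main} for every $n\geq2$ and every $t\geq0$.

\begin{rem}\label{rem:misprint}
The displayed statement in the arXiv version of \cite{T} has the exponent $\frac{4\lambda_1}{n-1}$. This is a misprint for $\frac{4\lambda_1}{n+3}$, the rate given in the abstract, the introduction and the proof there. The misprinted statement is false: for $n=2$ we have $Q=R$, hence $d_2(e^{-tL}\mu,R_\mu)=e^{-2t}d_2(\mu,R_\mu)$, while $\frac{4\lambda_1}{n-1}=8$.
\end{rem}

The same decomposition also yields a rate that does not degenerate as $n$ grows.

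\begin{Th}\label{Th:log}
For all $t\geq0$,
\begin{equation}\label{eq:log}
d_2(e^{-tL}\mu,R_\mu)\leq M\Big(\sqrt{\frac n2}\;e^{-\frac{\lambda_1}2t}+\frac{n^2}2\,e^{-2t}\Big).
\end{equation}
In particular, at time $t=2\ln n+s$ with $s\geq0$, the distance is at most $Me^{-s/4}$.
\end{Th}

\section{Proof of Proposition \ref{prop:two}}\label{sec:prop}

The operators $Q_{k,l}$, $e^{-tL}$ and $R$ are averages over rotations. They therefore preserve positivity, fix radial functions, commute with the Fourier transform, and do not increase $\|\cdot\|$. Also $QR=RQ=R$. In particular,
\begin{equation}\label{eq:fourier}
d_2(e^{-tL}\mu,R_\mu)=\|e^{-tL}\hat\mu-R\hat\mu\|=\|e^{-tL}(\hat\mu-R\hat\mu)\| .
\end{equation}
Summing the series \eqref{eq:series} shows that, for $0\leq\gamma\leq n$,
\begin{equation}\label{eq:poisson}
\|Q^pf\|\leq K\Big(1-\frac\gamma n\Big)^p\ \text{ for all }p\geq0\qquad\Longrightarrow\qquad\|e^{-tL}f\|\leq Ke^{-\gamma t}.
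\end{equation}

\begin{lem}[Odd functions]\label{lm:odd}
If $w$ is continuous and odd in $\xi_j$, with $\|w\|<\infty$, then $\|e^{-tL}w\|\leq e^{-2t}\|w\|$.
\end{lem}

\noindent\textbf{Proof.} If $j\in\{k,l\}$, which is the case for a fraction $\frac2n$ of the pairs, then $Q_{k,l}w=0$. For the other pairs, $Q_{k,l}w$ is odd in $\xi_j$ and has norm at most $\|w\|$. So $Qw$ is odd in $\xi_j$ and $\|Qw\|\leq(1-\frac2n)\|w\|$. Iterate and use \eqref{eq:poisson}.\hfill$\square$

\begin{lem}[Even functions]\label{lm:even}
Let $f(\xi)=g(\xi_1^2,\dots,\xi_n^2)$, where $g$ is real and $C^1$ on $[0,\infty)^n$, and suppose that
\[
\osc(g):=\sup_y\,\max_{i\neq j}\,\big(\partial_ig(y)-\partial_jg(y)\big)
\]
is finite. Then $\|e^{-tL}f-Rf\|\leq e^{-\frac2{n-1}t}\osc(g)$.
\end{lem}

\noindent\textbf{Proof.} Let $y,z\in[0,\infty)^n$ both have coordinate sum $r^2$. For any $u\in\RR^n$, the numbers $u\cdot y$ and $u\cdot z$ lie between $r^2\min_iu_i$ and $r^2\max_iu_i$. By the mean value theorem, $|g(y)-g(z)|\leq r^2\osc(g)$. So $f$ varies by at most $r^2\osc(g)$ on the sphere of radius $r$, and
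\begin{equation}\label{eq:static}
\|f-Rf\|\leq\osc(g).
\end{equation}

Let $A=A_{k,l}(\theta)$ be the linear map that replaces $(y_k,y_l)$ by $(y_k+y_l)(\cos^2\theta,\sin^2\theta)$ and keeps the other coordinates. By \eqref{eq:Qkl},
\[
Qf(\xi)=Tg(\xi_1^2,\dots,\xi_n^2),\qquad Tg(y):=\EE\,g(Ay),
\]
where $\EE$ is the average over the pair $k<l$ and the angle $\theta$. The chain rule gives
\[
\partial_i\big[g(Ay)\big]=
\begin{cases}
\cos^2\theta\,(\partial_kg)(Ay)+\sin^2\theta\,(\partial_lg)(Ay), & i\in\{k,l\},\\
(\partial_ig)(Ay), & i\notin\{k,l\}.
\end{cases}
\]
Each of these numbers lies between the smallest and the largest entry of $(\nabla g)(Ay)$. Hence, for fixed $i\neq j$, the difference $(\partial_i-\partial_j)[g(Ay)]$ is at most $\osc(g)$ for every pair $\{k,l\}$, and it is zero for the pair $\{k,l\}=\{i,j\}$. Averaging,
\[
\osc(Tg)\leq\Big(1-\tbinom n2^{-1}\Big)\osc(g).
\]
Now \eqref{eq:static}, applied to $Q^pf$, gives
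\[
\|Q^p(f-Rf)\|=\|Q^pf-RQ^pf\|\leq\osc(T^pg)\leq\Big(1-\tbinom n2^{-1}\Big)^p\osc(g),
\]
and \eqref{eq:poisson} applies with $\gamma=n/\binom n2=\frac2{n-1}$.\hfill$\square$

\bigskip
\noindent\textbf{Proof} (of Proposition \ref{prop:two}). Let $h(\xi)=\sum_{i\neq j}\xi_i\xi_j$, so that $|h(\xi)|\leq(n-1)|\xi|^2$. Since $\mu$ is centered and $|e^{ix}-1-ix|\leq x^2/2$,
\begin{equation}\label{eq:taylor}
|\hat\mu(\xi)-1|\leq\frac{(2\pi)^2}2\int(v\cdot\xi)^2\mu(dv)=\frac12\big(M|\xi|^2+C\,h(\xi)\big).
\end{equation}
For $i\neq j$, the monomial $\xi_i\xi_j$ is annihilated by the $2n-3$ operators $Q_{k,l}$ that involve $i$ or $j$, and is fixed by the others. Thus $e^{-tL}h=e^{-\frac{4n-6}{n-1}t}h$. Also $Rh=0$. Applying the positive operators $e^{-tL}$ and $R$ to \eqref{eq:taylor}, we get
\[
\|e^{-tL}\hat\mu-1\|\leq\tfrac12\Big(M+(n-1)|C|e^{-\frac{4n-6}{n-1}t}\Big),\qquad\|R\hat\mu-1\|\leq\tfrac12M .
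\]
Adding these proves \eqref{eq:short}.

\medskip
For \eqref{eq:long}, put $\phi_0=\hat\mu$. For $j=1,\dots,n$, let $\phi_j$ and $w_j$ be the even and odd parts of $\phi_{j-1}$ in the variable $\xi_j$. Then
\[
\hat\mu=\phi_n+w_1+\dots+w_n,\qquad R\hat\mu=R\phi_n .
\]
Taking an even or an odd part does not increase $\|\cdot\|$, and $\phi_j-1$ and $w_j$ are the two parts of $\phi_{j-1}-1$. So $\|w_j\|\leq\|\hat\mu-1\|\leq nM/2$, by \eqref{eq:taylor} and $|C|\leq M$. Equation \eqref{eq:fourier} and Lemma \ref{lm:odd} now give
\begin{equation}\label{eq:split}
d_2(e^{-tL}\mu,R_\mu)\leq\|e^{-tL}\phi_n-R\phi_n\|+\frac{n^2}2Me^{-2t}.
\end{equation}
Taking even parts turns each factor $e^{-2\pi i\,v_j\xi_j}$ into a cosine. Hence $\phi_n(\xi)=g(\xi_1^2,\dots,\xi_n^2)$, where
\begin{equation}\label{eq:g}
g(y)=\int\prod_{j=1}^n\cos\big(2\pi v_j\sqrt{y_j}\big)\,\mu(dv).
\end{equation}
The function $s\mapsto\cos(b\sqrt s)$ is smooth on $[0,\infty)$, and its derivative $-b\sin(b\sqrt s)/(2\sqrt s)$ is at most $b^2/2$ in absolute value. By dominated convergence, $g$ is $C^1$ and $|\partial_jg|\leq M/2$ for every $j$. Thus $\osc(g)\leq M$, and Lemma \ref{lm:even} turns \eqref{eq:split} into \eqref{eq:long}.\hfill$\square$

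\section{Proof of Theorem \ref{Th:main}}\label{sec:main}

The bound by $d_2(\mu,R_\mu)$ follows from \eqref{eq:fourier}, because $e^{-tL}$ does not increase $\|\cdot\|$. For the other bound, let $q=e^{-\frac2{n-1}t}$, so that $e^{-2t}=q^{n-1}$.

If $q\geq\frac13$, then \eqref{eq:short} gives $d_2(e^{-tL}\mu,R_\mu)\leq\frac12B(t)\leq\frac32\,qB(t)$.

If $q\leq\frac13$, then $n^2q^{n-2}\leq n^23^{2-n}\leq4$, since $n^23^{2-n}$ decreases for $n\geq2$. So \eqref{eq:long} gives
\[
d_2(e^{-tL}\mu,R_\mu)\leq Mq\Big(1+\frac{n^2q^{n-2}}2\Big)\leq3Mq\leq\tfrac32\,qB(t).\tag*{$\square$}
\]

\section{Proof of Theorem \ref{Th:log}}\label{sec:log}

We estimate the first term of \eqref{eq:split} in another way, using an identity of Hauray \cite[Theorem 1]{Hauray}. Versions of it also appear in \cite{Smith,PS}, and we include its derivation. Let $A$ be the random matrix in the proof of Lemma \ref{lm:even}, and let $\delta\in\RR^n$ have coordinate sum zero. Then $A\delta$ also has sum zero. The mean of $\cos^4\theta+\sin^4\theta$ is $\frac34$, so
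\[
\EE|A\delta|^2-|\delta|^2=\tbinom n2^{-1}\sum_{k<l}\Big(\tfrac34(\delta_k+\delta_l)^2-\delta_k^2-\delta_l^2\Big)
=\tbinom n2^{-1}\Big(\tfrac34(n-2)-(n-1)\Big)|\delta|^2=-\frac{\lambda_1}n|\delta|^2 .
\]
Let $A_t$ be the product of a Poisson number, with mean $nt$, of independent copies of $A$. It follows that $\EE|A_t\delta|^2=e^{-\lambda_1t}|\delta|^2$.

Take $\xi$ and $\eta$ on the sphere of radius $r$, and put $y_j=\xi_j^2$ and $z_j=\eta_j^2$. Then $y-z$ has sum zero, and $|y-z|^2\leq|y|^2+|z|^2\leq2r^4$. The function $g$ in \eqref{eq:g} satisfies $|\nabla g|\leq\sqrt n\,M/2$, and $e^{-tL}\phi_n(\xi)=\EE\,g(A_ty)$. By the Cauchy-Schwarz inequality,
\[
|e^{-tL}\phi_n(\xi)-e^{-tL}\phi_n(\eta)|\leq\frac{\sqrt n\,M}2\,\EE|A_t(y-z)|\leq M\sqrt{\frac n2}\;e^{-\frac{\lambda_1}2t}\,r^2 .
\]
Averaging over $\eta$ bounds $\|e^{-tL}\phi_n-R\phi_n\|$, and \eqref{eq:split} gives \eqref{eq:log}. Finally, $\lambda_1>\frac12$, so at $t=2\ln n+s$ the right side of \eqref{eq:log} is at most $M\big(\frac1{\sqrt2}e^{-s/4}+\frac1{2n^2}e^{-2s}\big)\leq Me^{-s/4}$.\hfill$\square$

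\begin{rem}
For $n\geq9$, even the misprinted bound of Remark \ref{rem:misprint} holds. Let $q=e^{-\frac{4\lambda_1}{n-1}t}$. If $q\geq\frac14$, then \eqref{eq:short} bounds the distance by $2qB(t)$. If $q\leq\frac14$, then $\lambda_1\leq1$ and \eqref{eq:log} bound it by $Mq\big(\sqrt{n/2}\;2^{(9-n)/4}+n^22^{2-n}\big)\leq3Mq\leq2qB(t)$.
\end{rem}

\section{Conclusion}\label{sec:conc}

Convergence of the Kac evolution in $d_2$ comes down to two collision rates: the rate $2$ at which a given particle forgets its sign, and the rate $\frac2{n-1}$ at which a given pair forgets how its energy was shared. Theorem \ref{Th:log} shows that the true decay is much faster when $n$ is large. Neither theorem asserts a contraction from time zero, so both are compatible with the slowly starting examples of \cite[Theorem 2]{T}. We have not revisited those examples, or the propagation of chaos result of that paper.

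Our two lemmas use the uniform distribution of the collision angle, which is the setting of \cite[Theorem 1]{T}. We have not tried to extend them to other angular weights. It would also be interesting to know whether $\lambda_1/2$ in \eqref{eq:log} can be raised to $\lambda_1$ while the prefactor stays polynomial in $n$.

\end{document}
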